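\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\PI}{{\rm PI}\text{-}{\rm deg}}
\newcommand{\CSpec}{\mathrm{C.Spec}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Deleting Derivations Theorem for Quantum Nilpotent Algebras at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the main theorem of \cite{LLR}, which carries Cauchon's deleting derivations algorithm over to quantum nilpotent algebras whose parameters may be roots of unity. The proof starts from the map that restores a derivation, rather than from the map that deletes it. This map is a $q$-exponential with values in a skew Laurent ring. It visibly respects the defining relations, and an identity of Gauss inverts it. The Ore condition comes out as a consequence, and the variables never have to be reordered. We then deduce the canonical embedding $\psi$ of completely prime spectra and the equality $\PI(A/P)=\PI(A'/\psi(P))$.
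\end{abstract}

The deleting derivations algorithm of Cauchon \cite{Cauchon} turns a suitable iterated Ore extension $A$ into a quantum affine space $A'$. Each step is an explicit change of variables in $\Frac(A)$ which removes one skew-derivation. The algorithm also assigns to a prime quotient of $A$ a prime quotient of $A'$ with the same division ring of fractions.

Cauchon's formulas divide by $q$-factorials, which can vanish at a root of unity. Haynal \cite{Haynal} got round this by working with higher skew-derivations. Launois, Lopes and Rogers \cite{LLR} built the full algorithm on her work and used it to find PI degrees of completely prime quotients. Their main theorem, \cite[Theorem 2.3]{LLR}, describes the algebra obtained after each step. Other ways of removing derivations have been given by Leroy and Matczuk \cite{LM}, for PI algebras, and by Jordan \cite{Jordan}, but these do not address the change of variables in that theorem.

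The existing proof has two layers. For one extension $R[x;\sigma,\delta]$, Haynal shows that the powers of $x$ form an Ore set, defines the deleting map into the localisation, proves a commutation rule for it, uses that rule to prove multiplicativity, and obtains surjectivity by induction on a nilpotence index \cite[Section 3]{Haynal}. To apply this in the middle of an iterated extension, one moves $x$ past all the later variables, extends the higher derivation to the new coefficient ring, verifies its axioms again, and finally moves $x$ back (\cite[Lemma 4.1]{Haynal} and \cite[Lemma 2.1, Theorem 2.3]{LLR}).

We go in the opposite direction, and map $R[x;\sigma,\delta]$ to $R[Y^{\pm1};\sigma]$ by
\[
x\longmapsto Y,\qquad r\longmapsto \sum_{n\geq 0}(1-q)^{-n}\sigma^{-n}d_n(r)\,Y^{-n},
\]
where $\{d_n\}$ is the higher derivation. The target has no derivation in it, and $Y$ is already invertible there. Multiplicativity is just the Leibniz rule, the relation with $x$ takes one line, and so does the relation with each later variable. A single $q$-binomial identity then gives the change of variables, the surjectivity and both Ore conditions together. The second layer of the old proof is not needed.

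Several ingredients come from earlier work. Haynal observed that the Leibniz rule makes the generating series of $\{d_n\}$ a homomorphism \cite[Proposition 2.3]{Haynal}, and our leading term argument for injectivity is the same as hers. For quantum matrices, the reverse of Cauchon's step is known as the restoration algorithm \cite[Section 5.1]{LL} or the adding derivations map \cite[Theorem 2.2.1]{Casteels}; in the latter paper it is derived from Cauchon's theorem. Maps into skew polynomial rings built from $q$-exponentials also occur as Feigin homomorphisms \cite{Berenstein}. Our contribution is to construct the restoring map directly, in full generality, and to derive the theorem from it.

Section \ref{sec1} fixes the hypotheses. Section \ref{sec2} proves the main theorem (Theorem \ref{main}), using only standard facts on Ore extensions and localisation \cite{GW}. Section \ref{sec3} derives \cite[Theorems 2.8 and 3.19]{LLR}, on rings of fractions and PI degrees. The constructions in that section are those of \cite{Cauchon} and \cite{LLR}, with shorter arguments. We do not revisit the topology of the canonical embedding, or the applications to quantum matrices and to representations.

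\section{Quantum Nilpotent Algebras and higher derivations}\label{sec1}

All algebras and maps are over an arbitrary field $\K$. In $R[x;\sigma,\delta]$ the map $\sigma$ is an automorphism and $xr=\sigma(r)x+\delta(r)$ for $r\in R$. We write $\binom{k}{m}_q$ for the value at $q$ of the Gaussian polynomial, which is $0$ unless $0\leq m\leq k$. It is symmetric in $m$ and $k-m$, and $(1-q)\binom{k}{1}_q=1-q^k$. We shall need Gauss's identity
\begin{equation}\label{gauss}
\sum_{m=0}^{k}(-1)^m q^{m(m-1)/2}\binom{k}{m}_q=0\qquad(k\geq1).
\end{equation}
To see it, put $a_m=q^{m(m+1)/2}\binom{k-1}{m}_q$. By the Pascal rule $\binom km_q=\binom{k-1}{m-1}_q+q^m\binom{k-1}{m}_q$, the $m$-th term is $(-1)^m(a_{m-1}+a_m)$. The sum telescopes, and $a_{-1}=a_k=0$.

\begin{definition}[\cite{Haynal}]\label{def}
Let $1\neq q\in\K^*$. A \emph{locally nilpotent, iterative higher $q$-skew $\sigma$-derivation extending $\delta$} is a sequence $\{d_n\}_{n\geq0}$ of linear operators on $R$, with $d_0=\mathrm{id}$ and $d_1=\delta$, such that for all $r,s\in R$ and $m,n\geq 0$:
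\begin{enumerate}[(D1)]
\item $d_n(rs)=\sum_{a+b=n}\sigma^{b}d_a(r)\,d_b(s)$;
\item $d_n\sigma=q^n\sigma d_n$;
\item $d_md_n=\binom{m+n}{m}_q d_{m+n}$;
\item $d_k(r)=0$ for all sufficiently large $k$.
\end{enumerate}
\end{definition}

Taking $r=s=1$ in (D1) shows by induction that $d_n(1)=0$ for $n\geq1$. From now on $A$ is a \emph{quantum nilpotent algebra} in the sense of \cite{LLR}, that is, we assume the following.

\begin{hypothesis}\label{hyp}
Let $A=\K[X_1][X_2;\sigma_2,\delta_2]\cdots[X_N;\sigma_N,\delta_N]$, and let $A_i$ be the subalgebra generated by $X_1,\ldots,X_i$. There is a matrix $\Lambda=(\lambda_{i,l})$ over $\K^*$, with $\lambda_{i,i}=1$ and $\lambda_{l,i}=\lambda_{i,l}^{-1}$, such that for $2\leq j\leq N$:
\begin{enumerate}[(H1)]
\item $\sigma_j(X_l)=\lambda_{j,l}X_l$ for $l<j$;
\item for some $1\neq q_j\in\K^*$, the map $\delta_j$ extends to a locally nilpotent, iterative higher $q_j$-skew $\sigma_j$-derivation $\{d_{j,n}\}$ on $A_{j-1}$;
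\item $\sigma_i d_{j,n}=\lambda_{i,j}^n d_{j,n}\sigma_i$ on $A_{j-1}$, for $i>j$ and $n\geq0$.
\end{enumerate}
\end{hypothesis}

The algebra $A$ is a noetherian domain, and we put $F:=\Frac(A)$.

We next write down the algebras that the algorithm is meant to produce. Let $2\leq j\leq N+1$. By (H1), the maps $\sigma_i$ with $i\geq j$ restrict to pairwise commuting automorphisms of $A_{j-1}$. We can therefore form
\[
C_j:=A_{j-1}[Y_j;\sigma_j^{(j)}]\cdots[Y_N;\sigma_N^{(j)}],
\]
where $\sigma_i^{(j)}$ equals $\sigma_i$ on $A_{j-1}$ and sends $Y_l$ to $\lambda_{i,l}Y_l$ for $j\leq l<i$. This is the algebra generated by $A_{j-1}$ and $Y_j,\ldots,Y_N$ with the relations
\begin{equation}\label{relC}
Y_ir=\sigma_i(r)Y_i,\qquad Y_iY_l=\lambda_{i,l}Y_lY_i\qquad(r\in A_{j-1},\ i,l\geq j).
\end{equation}
We call $X_1,\ldots,X_{j-1},Y_j,\ldots,Y_N$, in this order, the \emph{standard generators} of $C_j$. Note that $C_{N+1}=A$ and that $C_2$ is the quantum affine space with matrix $\Lambda$.

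Ore sets will be recognised by the following remark.

\begin{lemma}\label{ore}
Let $B\subseteq E$ be rings, and let $\Gamma\subseteq B$ be a multiplicative set of units of $E$. Suppose that for each $u\in E$ there are $s,s'\in\Gamma$ with $us,\,s'u\in B$. Then $\Gamma$ is a two-sided Ore set of regular elements in $B$, and $E=B\Gamma^{-1}=\Gamma^{-1}B$.
\end{lemma}
\begin{proof}
Let $b\in B$ and $g\in\Gamma$. Taking $u=g^{-1}b$ gives $bs=g(us)\in gB$, and taking $u=bg^{-1}$ gives $s'b=(s'u)g\in Bg$. Finally, any $u\in E$ equals both $(us)s^{-1}$ and $s'^{-1}(s'u)$.
\end{proof}

\section{Restoring and Deleting Derivations}\label{sec2}

Fix $j$ with $2\leq j\leq N$. Abbreviate $A_{j-1},\sigma_j,\delta_j,q_j,d_{j,n},Y_j$ to $R,\sigma,\delta,q,d_n,Y$. Since $Y$ is regular and normal in $C_j$, we may form $L:=C_j[Y^{-1}]$. This is a free left $R$-module on the monomials $Y^aM$, where $a\in\Z$ and $M$ is an ordered monomial in $Y_{j+1},\ldots,Y_N$.

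\subsection{The Restoring Homomorphism}

\begin{proposition}\label{restore}
There is an injective algebra homomorphism $\eps:C_{j+1}\to L$ such that $\eps(X_j)=Y$, $\eps(Y_i)=Y_i$ for $i>j$, and
\begin{equation}\label{eps}
\eps(r)=\sum_{n\geq0}(1-q)^{-n}\sigma^{-n}d_n(r)\,Y^{-n}\qquad(r\in R).
\end{equation}
Moreover, each $r\in R$, viewed as an element of $L$, satisfies
\begin{equation}\label{inv}
r=\sum_{n\geq0}q^{n(n+1)/2}(q-1)^{-n}\,\eps\big(d_n\sigma^{-n}(r)\big)\,Y^{-n}.
\end{equation}
\end{proposition}

\begin{proof}
All sums are finite by (D2) and (D4). Formula \eqref{eps} defines a linear map on $R$ with $\eps(1)=1$. For $r,s\in R$, the coefficient of $Y^{-n}$ in $\eps(r)\eps(s)$ is
\[
(1-q)^{-n}\sum_{a+b=n}\sigma^{-a}d_a(r)\,\sigma^{-n}d_b(s)=(1-q)^{-n}\sigma^{-n}d_n(rs)
\]
by (D1). So $\eps$ is a homomorphism on $R$.

We check the remaining relations of $C_{j+1}$. By (D3) we have $(1-q^n)d_n=(1-q)d_{n-1}\delta$ for $n\geq1$. Together with (D2) this gives
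\[
Y\eps(r)-\eps(\sigma(r))Y=\sum_{n\geq1}(1-q)^{-n}(1-q^n)\,\sigma^{1-n}d_n(r)\,Y^{1-n}=\eps(\delta(r)).
\]
For $i>j$, condition (H3) gives
\[
Y_i\,\eps(r)=\sum_{n\geq0}(1-q)^{-n}\lambda_{i,j}^{-n}\,\sigma^{-n}\sigma_id_n(r)\,Y^{-n}Y_i=\eps(\sigma_i(r))\,Y_i .
\]
The relations among $X_j,Y_{j+1},\ldots,Y_N$ are the same as those among $Y,Y_{j+1},\ldots,Y_N$. Hence $\eps$ extends to $C_{j+1}$. It is injective, because $\eps(rX_j^aM)$ equals $rY^aM$ plus terms of lower degree in $Y$.

It remains to prove \eqref{inv}. If $m+n=k$, then (D2) and (D3) give
\[
\sigma^{-m}d_md_n\sigma^{-n}=q^{-kn}\binom km_q\sigma^{-k}d_k,
\]
and we also have $\frac{n(n+1)}2-kn=\frac{m(m-1)}2-\frac{k(k-1)}2$. Expanding the right side of \eqref{inv} by \eqref{eps} therefore yields
\[
\sum_{k\geq0}\ q^{-k(k-1)/2}(q-1)^{-k}\Bigg(\sum_{m=0}^k(-1)^mq^{m(m-1)/2}\binom km_q\Bigg)\sigma^{-k}d_k(r)\,Y^{-k}.
\]
By \eqref{gauss} only the term $k=0$ survives, and that term is $r$.
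\end{proof}

\subsection{The Algorithm}

The algorithm defines elements $X_1^{(j)},\ldots,X_N^{(j)}$ of $F$ for $j=N+1,N,\ldots,2$, starting from $X_i^{(N+1)}:=X_i$. The subalgebra of $F$ that they generate is denoted by $A^{(j)}$. Write $x_i:=X_i^{(j+1)}$ and make the following inductive assumption, which is trivially true for $j=N$.

\begin{hypothesis}\label{ind}
There is an isomorphism $C_{j+1}\to A^{(j+1)}$ taking the standard generators to $x_1,\ldots,x_N$.
\end{hypothesis}

This is contained in \cite[Hypothesis 2.2]{LLR}. We use the isomorphism to identify $A^{(j+1)}$ with $C_{j+1}$, so that $\sigma_j$ and $d_{j,n}$ act on $\K\langle x_1,\ldots,x_{j-1}\rangle$. The next generators $y_l:=X_l^{(j)}$ are
\begin{equation}\label{y}
y_l:=\begin{cases}
x_l & \text{if } l\geq j,\\[2pt]
\displaystyle\sum_{n\geq0}q_j^{n(n+1)/2}(q_j-1)^{-n}\,d_{j,n}\sigma_j^{-n}(x_l)\,x_j^{-n} & \text{if } l<j.
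\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem 2.3]{LLR}}]\label{main}
Assume Hypotheses \ref{hyp} and \ref{ind}.
\begin{enumerate}[(I)]
\item There is an isomorphism from
\[
C_j=\K[X_1][X_2;\sigma_2,\delta_2]\cdots[X_{j-1};\sigma_{j-1},\delta_{j-1}][Y_j;\sigma_j^{(j)}]\cdots[Y_N;\sigma_N^{(j)}]
\]
onto $A^{(j)}$ taking the standard generators to $y_1,\ldots,y_N$.
\item For $j\leq i\leq N$, the automorphism $\sigma_i^{(j)}$ multiplies the $l$-th standard generator by $\lambda_{i,l}$ for $l<i$. It satisfies $\sigma_i^{(j)}d_{l,n}=\lambda_{i,l}^nd_{l,n}\sigma_i^{(j)}$ on $A_{l-1}$ for $2\leq l<j$ and $n\geq0$.
\item The set $S_j:=\{x_j^n\mid n\geq0\}=\{y_j^n\mid n\geq 0\}$ is a two-sided Ore set of regular elements in both $A^{(j+1)}$ and $A^{(j)}$, and $A^{(j+1)}S_j^{-1}=A^{(j)}S_j^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B:=\eps(A^{(j+1)})\subseteq L$. It contains $Y,Y_{j+1},\ldots,Y_N$. Given $r\in R$, choose $p\geq0$ such that $d_n(r)=0$ for all $n>p$. By (D2) the same $p$ serves for every $\sigma^k(r)$, so \eqref{inv} shows that
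\[
\sigma^k(r)\,Y^p\in B\qquad\text{for all }k\in\Z .
\]
If $u=rY^aM$, then $uY^n$ is a scalar multiple of $rY^{a+n}M$, and $Y^nu=\sigma^n(r)Y^{a+n}M$. Both lie in $B$ once $a+n\geq p$. By linearity, every $u\in L$ satisfies $uY^n,\,Y^nu\in B$ for large $n$.

Since $\eps$ is injective, Lemma \ref{ore} now shows that $S_j$ is a two-sided Ore set of regular elements in $A^{(j+1)}$, and that $\eps$ extends to an isomorphism $A^{(j+1)}S_j^{-1}\to L$. Let
\[
\theta:L\longrightarrow A^{(j+1)}S_j^{-1}\subseteq F
\]
be its inverse. Then $\theta(Y_l)=x_l=y_l$ for $l\geq j$. For $l<j$, applying $\theta$ to \eqref{inv} with $r=X_l$ gives exactly \eqref{y}, so $\theta(X_l)=y_l$. Thus $\theta$ maps $C_j$ isomorphically onto $A^{(j)}$, which proves (I). As $L$ is the two-sided localisation of $C_j$ at the powers of $Y$, the rest of (III) follows too. Part (II) holds by the definition of $\sigma_i^{(j)}$, together with (H1) and (H3).
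\end{proof}

Part (I) is Hypothesis \ref{ind} for the next step. Hence the algorithm runs to the end, and Theorem \ref{main} holds for every $j$ with $2\leq j\leq N$.

\begin{corollary}\label{affine}
Put $A':=A^{(2)}$ and $T_i:=X_i^{(2)}$. Then $A'$ is the quantum affine space $\K_\Lambda[T_1,\ldots,T_N]$, with relations $T_iT_l=\lambda_{i,l}T_lT_i$.
\end{corollary}

\begin{remark}
When there are no later variables, the construction of $\eps$ and $\theta$ uses nothing about $R$ beyond Definition \ref{def}. So it also proves Haynal's isomorphism $R[Y^{\pm1};\sigma]\cong R[x;\sigma,\delta][x^{-1}]$ for an arbitrary algebra $R$ \cite[Theorem 3.7]{Haynal}, and gives its inverse explicitly. For example, in the quantised Weyl algebra $X_2X_1=qX_1X_2+1$ we find $\eps(X_1)=X_1+(1-q)^{-1}Y^{-1}$ and $T_1=X_1+(q-1)^{-1}X_2^{-1}$.
\end{remark}

\section{The Algorithm on completely prime quotients}\label{sec3}

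\subsection{Canonical Embedding}

We keep the notation $x_i,y_i$ of step $j$, and write $\CSpec$ for the set of completely prime ideals. There is a surjective homomorphism
\[
g_j:A^{(j)}\longrightarrow A^{(j+1)}/\langle x_j\rangle,\qquad y_i\longmapsto x_i+\langle x_j\rangle .
\]
Indeed, the relations \eqref{relC} which involve $Y_j$ become $0=0$, and the other relations of $C_j$ hold in $C_{j+1}$. For $P\in\CSpec(A^{(j+1)})$ define, as in \cite{Cauchon,LLR},
\[
\psi_j(P):=\begin{cases}PS_j^{-1}\cap A^{(j)}&\text{if }x_j\notin P,\\ g_j^{-1}(P/\langle x_j\rangle)&\text{if }x_j\in P.\end{cases}
\]
It is convenient to regard $P$ as the kernel of a homomorphism $\pi$ from $A^{(j+1)}$ to a division algebra $D$. This is possible because $A^{(j+1)}/P$ is a noetherian domain. We define $\pi':A^{(j)}\to D$ as follows.
\begin{enumerate}[(a)]
\item If $\pi(x_j)\neq0$, extend $\pi$ to $A^{(j+1)}S_j^{-1}=A^{(j)}S_j^{-1}$, and let $\pi'$ be the restriction to $A^{(j)}$.
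\item If $\pi(x_j)=0$, let $\pi'$ be $g_j$ followed by the map induced by $\pi$. Then $\pi'$ and $\pi$ have the same image.
\end{enumerate}

\begin{lemma}\label{step}
We have $\ker\pi'=\psi_j(P)$, and $\pi'(y_i)=\pi(x_i)$ for $i\geq j$. The map $\psi_j$ is an injection from $\CSpec(A^{(j+1)})$ to $\CSpec(A^{(j)})$.
\end{lemma}
\begin{proof}
The first two statements are immediate, since in case (a) the extension of $\pi$ has kernel $PS_j^{-1}$. In particular $Q:=\psi_j(P)$ is completely prime, and we can recover $P$ from it. If $y_j\notin Q$ we are in case (a). The extension of $\pi$ then has kernel $QS_j^{-1}$, so $P=QS_j^{-1}\cap A^{(j+1)}$. If $y_j\in Q$ we are in case (b), and $P/\langle x_j\rangle=g_j(Q)$.
\end{proof}

The \emph{canonical embedding} is the injection $\psi:=\psi_2\circ\cdots\circ\psi_N:\CSpec(A)\to\CSpec(A')$.

\subsection{Rings of fractions and PI degree}

We use two classical facts. A ring which is a finite module over a commutative subring is PI \cite[13.1.13]{MR}. By Posner's theorem, a noetherian domain is PI if and only if its division ring of fractions has finite dimension over its centre, and its PI degree is then the square root of that dimension \cite[13.6.5, 13.6.7]{MR}.

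\begin{theorem}[{cf.\ \cite[Theorem 3.19]{LLR}}]\label{quot}
Let $P\in\CSpec(A)$ and $Q:=\psi(P)$. Let $t_i$ be the image of $T_i$ in $A'/Q$, put $w:=\{i\mid t_i=0\}$, and let $\Sigma$ be the multiplicative set generated by the $t_i$ with $i\notin w$.
\begin{enumerate}[(i)]
\item The elements of $\Sigma$ are regular and normal in $A'/Q$.
\item The algebra $A'/Q$ embeds in $\Frac(A/P)$ in such a way that $\Gamma:=\Sigma\cap(A/P)$ is a two-sided Ore set of regular elements in $A/P$, and $(A/P)\Gamma^{-1}=(A'/Q)\Sigma^{-1}$.
\item $\Frac(A/P)=\Frac(A'/Q)$. Each of $A/P$ and $A'/Q$ is PI if and only if $\lambda_{i,l}$ is a root of unity for all $i,l\notin w$. In that case $\PI(A/P)=\PI(A'/Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) holds because $A'/Q$ is a domain and each $T_i$ is normal.

For (ii), let $\pi_{N+1}:A\to D:=\Frac(A/P)$ be the natural map. Define $\pi_j:=\pi_{j+1}'$ and $B_j:=\pi_j(A^{(j)})$ for $j=N,\ldots,2$, and put $B_{N+1}:=A/P$. By Lemma \ref{step}, $\pi_2$ identifies $A'/Q$ with $B_2$, and $t_j=\pi_{j+1}(X_j^{(j+1)})\in B_{j+1}$. Put $E:=B_2\Sigma^{-1}\subseteq D$. We prove by induction on $j=2,\ldots,N+1$ that
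\begin{center}
$B_j\subseteq E$, and for each $u\in E$ there are $s,s'\in\Sigma\cap B_j$ with $us,\,s'u\in B_j$.
\end{center}
For $j=2$ this follows from (i). Assume it for some $j\leq N$. If $t_j=0$, then $B_{j+1}=B_j$. Otherwise $t_j\in\Sigma$, and Theorem \ref{main}(III) shows that $B_{j+1}\subseteq\bigcup_n B_jt_j^{-n}\subseteq E$. It also shows that each $b\in B_j$ satisfies $bt_j^n,\,t_j^nb\in B_{j+1}$ for large $n$. Applying this to $b=s,\,us,\,s',\,s'u$, we see that $st_j^n$ and $t_j^ns'$ have the required property for $j+1$. This completes the induction. The case $j=N+1$ and Lemma \ref{ore} give (ii).

By (ii), $A/P$ and $A'/Q$ both have division ring of fractions $D$. So if one is PI then so is the other, with the same PI degree. Suppose that $\lambda_{i,l}^\ell=1$ for some $\ell\geq1$ and all $i,l\notin w$. Then the $t_i^\ell$ are central in $A'/Q$, which is a finite module over the subalgebra they generate, and so is PI. Conversely, suppose that $D$ has finite dimension $m$ over its centre. Taking determinants of left multiplication in $t_it_l=\lambda_{i,l}t_lt_i$ gives $\lambda_{i,l}^m=1$ for $i,l\notin w$.
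\end{proof}

If $P=0$, then each $\pi_j$ is the inclusion $A^{(j)}\subseteq F$. Thus $Q=0$ and $w=\emptyset$, and we obtain the following.

\begin{corollary}[{\cite[Theorem 2.8]{LLR}}]
There is a two-sided Ore set $S$ in $A$ such that $AS^{-1}=\K_\Lambda[T_1^{\pm1},\ldots,T_N^{\pm1}]$, and $\Frac(A^{(j)})=F$ for all $j$. The algebra $A$ is PI exactly when every $\lambda_{i,l}$ is a root of unity, and then $\PI(A)=\PI(A')$.
\end{corollary}

\begin{remark}
Explicit PI degrees follow as in \cite[Section 4]{LLR}. Suppose that $\lambda_{i,l}=\zeta^{m_{i,l}}$, where $\zeta$ is a primitive $\ell$-th root of unity and $(m_{i,l})$ is a skew-symmetric integer matrix, and that $\psi(P)=\langle T_i\mid i\in w\rangle$. Then $A'/\psi(P)$ is a quantum affine space in $n=N-|w|$ variables. By De Concini and Procesi \cite[Proposition 7.1]{DP}, its PI degree is $\sqrt h$, where $h$ is the order of the image of the map $\Z^n\to(\Z/\ell\Z)^n$ given by $(m_{i,l})_{i,l\notin w}$. Theorem \ref{quot} then gives $\PI(A/P)=\sqrt h$.
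\end{remark}

\begin{thebibliography}{LLR24}

\bibitem[Ber96]{Berenstein}
A.~Berenstein.
\newblock Group-like elements in quantum groups, and Feigin's conjecture.
\newblock arXiv:q-alg/9605016, 1996.

\bibitem[Cas14]{Casteels}
K.~Casteels.
\newblock Quantum matrices by paths.
\newblock {\em Algebra \& Number Theory}, 8(8):1857--1912, 2014. Numbering as in arXiv:1210.6399.

\bibitem[Cau03]{Cauchon}
G.~Cauchon.
\newblock Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques.
\newblock {\em Journal of Algebra}, 260(2):476--518, 2003.

\bibitem[DP93]{DP}
C.~De Concini and C.~Procesi.
\newblock Quantum groups.
\newblock In {\em $D$-modules, representation theory, and quantum groups (Venice, 1992)}, Lecture Notes in Math.\ 1565, pages 31--140. Springer, 1993.

\bibitem[GW04]{GW}
K.~R. Goodearl and R.~B. Warfield, Jr.
\newblock {\em An introduction to noncommutative Noetherian rings}.
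\newblock Cambridge University Press, second edition, 2004.

\bibitem[Hay08]{Haynal}
H.~Haynal.
\newblock PI degree parity in $q$-skew polynomial rings.
\newblock {\em Journal of Algebra}, 319(10):4199--4221, 2008.

\bibitem[Jor24]{Jordan}
D.~A. Jordan.
\newblock Skew derivations of quantum tori and quantum affine spaces.
\newblock arXiv:2405.10848, 2024.

\bibitem[LL09]{LL}
S.~Launois and T.~H. Lenagan.
\newblock From totally nonnegative matrices to quantum matrices and back, via Poisson geometry.
\newblock arXiv:0911.2990, 2009.

\bibitem[LLR24]{LLR}
S.~Launois, S.~A. Lopes, and A.~Rogers.
\newblock A deleting derivations algorithm for quantum nilpotent algebras at roots of unity.
\newblock {\em Annals of Representation Theory}, 1(4):567--594, 2024. Numbering as in the preprint arXiv:2304.02151.

\bibitem[LM11]{LM}
A.~Leroy and J.~Matczuk.
\newblock On $q$-skew iterated Ore extensions satisfying a polynomial identity.
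\newblock {\em Journal of Algebra and its Applications}, 10(4):771--781, 2011.

\bibitem[MR01]{MR}
J.~C. McConnell and J.~C. Robson.
\newblock {\em Noncommutative Noetherian rings}.
\newblock Graduate Studies in Mathematics 30. American Mathematical Society, revised edition, 2001.

\end{thebibliography}

\end{document}
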